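\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}_\alpha^2}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[Quasiconformality on the Grushin plane by averaging]{Quasiconformality on the Grushin plane:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gartland, Jung and Romney that quasisymmetry and the metric, geometric and analytic forms of quasiconformality define the same class of homeomorphisms of the Grushin plane. The central fact is that the Grushin and Euclidean moduli of the curves joining two continua agree. We obtain it by averaging an admissible function over small disks. No analysis of how a curve meets the singular line is required.
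\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\geq0$. The \emph{Grushin plane} $\G$ is $\mathbb{R}^2$ with the distance
\begin{equation}\label{equ:distance}
d_\alpha(x,y)=\inf\int_0^1\sqrt{x_1'(t)^2+|x_1(t)|^{-2\alpha}x_2'(t)^2}\,dt,
\end{equation}
where the competitors are the Euclidean absolutely continuous curves from $x$ to $y$, and $\infty\cdot0=0$. It carries the Hausdorff measure $\mathcal{H}^2_\alpha$ of this distance. Away from the \emph{singular line} $Y=\{x_1=0\}$ the geometry is Riemannian, and
$$\varphi\colon\G\to\C,\qquad \varphi(x_1,x_2)=\frac{|x_1|^\alpha x_1}{1+\alpha}+ix_2,$$
is a conformal coordinate there.

For $\alpha\geq1$ the measure $\mathcal{H}^2_\alpha$ is infinite near every point of $Y$, so the general theory of quasiconformal maps in \cite{HKST} does not apply to $\G$. Meyerson \cite{Mey} showed that $\varphi$ is nevertheless quasisymmetric, and Ackermann \cite{Ack} used this to characterize quasisymmetric maps by a Beltrami equation. Gartland, Jung and Romney \cite[Theorem 1.1]{GJR} added the metric and geometric characterizations. Our purpose is to give a simpler proof of their theorem. As in their paper, the \emph{Riemannian set} of a homeomorphism $f$ of $\G$ is the complement of $Y\cup f^{-1}(Y)$.

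\begin{thm}[Gartland--Jung--Romney]\label{thm:main}
A homeomorphism $f$ of $\G$ onto itself that has one of the following properties has all of them.
\begin{itemize}
\item[(a)] Quasisymmetry.
\item[(b)] Metric quasiconformality.
\item[(c)] Metric quasiconformality on the Riemannian set.
\item[(d)] Geometric quasiconformality.
\item[(e)] Geometric quasiconformality on some neighborhood of each point of the Riemannian set, with a constant $K$ independent of the point.
\item[(f)] One of the functions $\Phi=\varphi\circ f$, $\Phi=\overline{\varphi\circ f}$ is absolutely continuous on lines (ACL) in the Riemannian set, and almost everywhere in that set
$$(\partial_{x_1}+i|x_1|^\alpha\partial_{x_2})\Phi=\mu\,(\partial_{x_1}-i|x_1|^\alpha\partial_{x_2})\Phi,$$
where $\mu$ is measurable and $\|\mu\|_\infty<1$.
\end{itemize}
The data in each condition can be bounded in terms of $\alpha$ and the data in any other.
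\end{thm}

In (f) the first alternative occurs exactly when $f$ preserves orientation. The second is left out in \cite{GJR}, but it is needed for maps such as the isometry $(x_1,x_2)\mapsto(x_1,-x_2)$.

The difficult implication is (a) $\Longrightarrow$ (d). It rests on the fact that $\varphi$ preserves the modulus of the family of curves joining two continua. The obstacle is that a rectifiable curve in $\C$ can have infinite Grushin length, and an admissible function on $\G$ says nothing about such a curve. The proof in \cite[Section 3]{GJR} first shows, by a rearrangement lemma and a covering argument, that Grushin rectifiable curves meet $Y$ in zero length. It then maps a ring domain conformally onto an annulus, controls the crossings of the extremal curves with the singular line by the identity theorem, and reroutes these curves at each crossing.

We need none of these steps. The Grushin length element is a locally integrable multiple of the Euclidean one, so almost every translate of a rectifiable curve has finite Grushin length. Two small circles reconnect the translate to the continua, at a cost that is small uniformly over all curves. Hence the disk average of an admissible function is, up to a factor close to $1$, admissible for \emph{every} Euclidean curve. This is Lemma \ref{lemm:average}. The opposite modulus inequality holds because the derivative of $\varphi$ vanishes on $Y$.

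The ingredients have a history. Translating curves and averaging densities goes back at least to V\"ais\"al\"a's work on null sets for extremal distances \cite{Vai62}, and short circles are used in \cite[Lemma 3.4]{GJR}. The closest general result is due to Ntalampekos \cite[Section 3]{Nta}. Roughly, it says that the modulus between two continua in $\mathbb{R}^n$ is unchanged on restricting to a class of curves that contains almost every translate of each rectifiable curve and almost every radial segment. This offers another route to the key inequality. Its proof passes through a differentiation theorem for line integrals, valid outside an exceptional curve family. Lemma \ref{lemm:average} is a planar statement of the same kind, and the uniform error bound lets us prove it from Fubini's theorem and the Cauchy--Schwarz inequality, with no exceptional family.

Section \ref{sec:definitions} contains the definitions and the reduction to the plane, which follows \cite{Ack} and \cite{GJR}. Section \ref{sec:gqc} contains the averaging argument. The results we quote are standard facts about quasiconformal maps of plane domains and smooth surfaces, and none of them involves the Grushin singularity.

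\section{Definitions of quasiconformality}\label{sec:definitions}

All curves are defined on compact intervals. In a metric measure space, a Borel function $\rho\geq0$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\geq1$ for each rectifiable $\gamma\in\Gamma$. The \emph{modulus} of $\Gamma$ is the infimum of $\int\rho^2$ over these functions. We write $\Gamma(E,F)$ for the curves that join $E$ to $F$.

\begin{defi}
Let $h\colon X\to X'$ be a homeomorphism of metric spaces, with both distances denoted by $d$.
\begin{itemize}
\item[(1)] It is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$ and all distinct $x,y,z$,
$$\frac{d(h(x),h(y))}{d(h(x),h(z))}\leq\eta\left(\frac{d(x,y)}{d(x,z)}\right).$$
\item[(2)] It is \emph{metrically quasiconformal} on a set if, for some $H$ and all $x$ in that set,
\begin{equation}\label{equ:metric}
\limsup_{r\to0}\frac{\sup\{d(h(x),h(y)):d(x,y)\leq r\}}{\inf\{d(h(x),h(y)):d(x,y)\geq r\}}\leq H.
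\end{equation}
\item[(3)] When the spaces carry measures, it is \emph{geometrically quasiconformal} if, for some $K$,
\begin{equation}\label{equ:geometric}
K^{-1}\Mod\Gamma\leq\Mod h\Gamma\leq K\Mod\Gamma
\end{equation}
whenever $\Gamma=\Gamma(E,F)$ for disjoint continua $E,F\subset X$.
\end{itemize}
\end{defi}

A homeomorphism $h\colon\Omega\to\Omega'$ of plane domains is called \emph{$K$-quasiconformal} if $h\in W^{1,2}_{\mathrm{loc}}$ and $|Dh|^2\leq K|J_h|$ almost everywhere. Either orientation is allowed. This is a local condition, and we use it on open sets as well. A \emph{ring} is a bounded plane domain $A$ whose complement has two components. Its two boundary components are disjoint continua, and $\Gamma_A$ denotes the family of curves joining them in $\overline A$. We use the following facts.

\begin{itemize}
\item[(Q1)] The map $h$ is $K$-quasiconformal if and only if it is ACL and $h$ or $\overline h$, according to orientation, solves $\partial_{\bar z}\Phi=\mu\,\partial_z\Phi$ almost everywhere with $\|\mu\|_\infty\leq(K-1)/(K+1)$. In that case $h^{-1}$ is $K$-quasiconformal, and $h$ has an invertible differential almost everywhere. See \cite[Chapter II]{Ahl} and \cite[Sections 32--34]{Vai71}.
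\item[(Q2)] A $K$-quasiconformal map satisfies \eqref{equ:geometric} for all curve families in $\Omega$. Conversely, $h$ is $K$-quasiconformal if \eqref{equ:geometric} holds for $\Gamma_A$ for all rings with $\overline A\subset\Omega$. See \cite[34.6, 36.2]{Vai71}.
\item[(Q3)] Quasisymmetric maps between plane domains are quasiconformal. A $K$-quasiconformal homeomorphism of $\C$ is $\eta_K$-quasisymmetric, where $\eta_K$ depends only on $K$. See \cite[Sections 3.4--3.5]{AIM}.
\item[(Q4)] If the homeomorphism $h$ is $K$-quasiconformal off a straight line, then it is $K$-quasiconformal in $\Omega$. See \cite[35.1]{Vai71}.
\item[(Q5)] A metrically quasiconformal homeomorphism between domains in smooth Riemannian surfaces is locally quasisymmetric. See \cite[Theorem 9.8]{HKST}.
\end{itemize}

From now on we work in the coordinate $z=u+iv=\varphi(x)$. Thus $\G$ becomes $\C$ with the distance $d(z,w)=d_\alpha(\varphi^{-1}(z),\varphi^{-1}(w))$, the singular line becomes the imaginary axis $\tY$, and $f$ becomes $\tf=\varphi\circ f\circ\varphi^{-1}$. The symbols $ds_\alpha$ and $\Mod_\alpha$ refer to $d$ and $\mathcal{H}^2_\alpha$. The symbols $ds$, $\Mod$ and $B(z,r)$, and the word ``rectifiable'', refer to the Euclidean metric and Lebesgue measure $m$. Put
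$$\beta=\frac{\alpha}{1+\alpha},\qquad \omega(z)=|x_1|^{-\alpha}=\big((1+\alpha)|\re z|\big)^{-\beta}.$$
Since $\beta<1$, the weight $\omega$ is locally integrable. If $\alpha=0$, then $\omega\equiv1$, the metric $d$ is Euclidean, and Lemma \ref{lemm:length} and Proposition \ref{prop:modulus} below are trivial. In their proofs we therefore take $\alpha>0$, so that $\omega=\infty$ and $\omega^{-1}=0$ on $\tY$.

Off $\tY$, the metric $d$ is locally the Riemannian distance of $\omega|dz|$. There we have
\begin{equation}\label{equ:riemannian}
ds_\alpha=\omega\,ds,\qquad d\mathcal{H}^2_\alpha=\omega^2\,dm,\qquad \lim_{w\to z}\frac{d(z,w)}{|z-w|}=\omega(z).
\end{equation}
The substitution $\rho\mapsto\rho\omega$ then shows that $\Mod_\alpha=\Mod$ for families of curves that avoid $\tY$.

The next lemma records what we need across $\tY$. Part (ii) is Meyerson's theorem. Similar distance estimates appear in \cite{Ack} and \cite[Section 4]{Rom}. We say that a curve $\gamma$ has \emph{finite $\omega$-length} if it is rectifiable and $\int_\gamma\omega\,ds<\infty$.

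\begin{lemm}\label{lemm:length}
Let $g\geq0$ be a Borel function.
\begin{itemize}
\item[(i)] A curve $\gamma$ of finite $\omega$-length is $d$-rectifiable, and $\int_\gamma g\,ds_\alpha\leq\int_\gamma g\omega\,ds$.
\item[(ii)] If $u=\re z$ and $r=|z-w|>0$, then
\begin{equation}\label{equ:estimate}
r\,\omega(|u|+r)\leq d(z,w)\leq6(1+\alpha)\,r\,\omega(|u|+r).
\end{equation}
Consequently $\varphi^{-1}$ is quasisymmetric with $\eta_0(t)=6(1+\alpha)\max\{t,t^{1-\beta}\}$.
\item[(iii)] A $d$-rectifiable curve $\gamma$ is rectifiable, and $\int_\gamma g\,ds\leq\int_\gamma g\omega^{-1}\,ds_\alpha$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Parametrize $\gamma=u+iv$ by Euclidean arc length. The first coordinate of $\varphi^{-1}\circ\gamma$ is $\int_0^{u(t)}\omega$. It is absolutely continuous with derivative $\omega(u)u'$, as one sees by replacing $\omega$ with $\min\{\omega,n\}$ and applying dominated convergence. The integrand in \eqref{equ:distance} is therefore $\omega(\gamma(t))$ almost everywhere. Hence $d(\gamma(s),\gamma(t))\leq\int_s^t\omega\circ\gamma$ for $s<t$, which gives (i).

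(ii) Take a competitor for $d(z,w)$ in \eqref{equ:distance} with finite integral. The Euclidean speed of its image under $\varphi$ is $|x_1|^\alpha=\omega^{-1}$ times the integrand. Until that image first leaves $B(z,r)$, we have $\omega\geq\omega(|u|+r)$. This proves the lower bound.

For the upper bound, assume by symmetry that $u\geq0$, and put $b=u+r$. The mean of $\omega$ on $[0,b]$ is $(1+\alpha)\omega(b)$. As $\omega$ is even and decreases on $(0,\infty)$, its mean on $[a,b]$ is at most $2(1+\alpha)\omega(b)$ whenever $-b\leq a<b$. Join $z$ and $w$ to $z+r$ by segments. Their total length is at most $3r$, and each, unless it is a point, projects onto such an interval $[a,b]$. Now apply (i).

The quasisymmetry follows from \eqref{equ:estimate}, because for $t=r/r'$,
$$\frac{r\,\omega(|u|+r)}{r'\omega(|u|+r')}=t\left(\frac{|u|+r'}{|u|+r}\right)^\beta\leq\max\{t,t^{1-\beta}\}.$$

(iii) Parametrize $\gamma$ by $d$-arc length. By the lower bound in \eqref{equ:estimate}, $\gamma$ is Euclidean Lipschitz and $|\gamma'(t)|\leq\omega(\gamma(t))^{-1}$ wherever the derivative exists. Multiply by $g(\gamma(t))$ and integrate.
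\end{proof}

We can now prove all of Theorem \ref{thm:main} except that the other conditions imply (d). The double use of (Q4) below is the argument of \cite[Proposition 2.5]{GJR}, and the computation for (f) is Ackermann's \cite{Ack}.

\begin{prop}\label{prop:reduction}
Each of (a)--(f) implies that $\tf$ is quasiconformal on $\C$. Conversely, if $\tf$ is quasiconformal on $\C$, then (a), (b), (c), (e) and (f) hold.
\end{prop}

\begin{proof}
Let $R=\C\setminus(\tY\cup\tf^{-1}(\tY))$. It suffices for the first claim to show that $\tf$ is $K$-quasiconformal on $R$ for some $K$. Indeed, (Q4) then makes $\tf$ $K$-quasiconformal on each component of $\C\setminus\tf^{-1}(\tY)$. So $\tf^{-1}$ is $K$-quasiconformal off $\tY$, and by (Q4) again on all of $\C$.

\emph{Conditions} (a), (b), (c). If $\tf$ is quasiconformal on $\C$, then (a) holds by (Q3) and Lemma \ref{lemm:length}(ii), since quasisymmetry is preserved by inverses and compositions. The definitions give (a) $\Longrightarrow$ (b) $\Longrightarrow$ (c), with $H=\eta(1)$. Assume (c). By (Q5), $\tf$ is locally quasisymmetric on $R$ for $d$. It is then locally quasisymmetric for the Euclidean metric, and so locally quasiconformal by (Q3). At a point of $R$ where $\tf$ has an invertible differential, \eqref{equ:riemannian} shows that the left side of \eqref{equ:metric} equals $|D\tf|^2/|J_{\tf}|$. Thus $\tf$ is $H$-quasiconformal on $R$.

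\emph{Conditions} (d), (e). If $\tf$ is $K$-quasiconformal, then (e) holds on each disk in $R$ by (Q2), since curves in such a disk and their images avoid $\tY$. Conversely, assume (d) or (e). Given $z\in R$, let $U$ be the whole plane or the neighborhood in (e), respectively. Take a disk $D$ with $z\in D\subset U\cap R$ and a ring $A$ with $\overline A\subset D$. The family of curves in $U$ joining the boundary components of $A$ contains $\Gamma_A$, and each of its members has a subcurve in $\Gamma_A$. So it has the same Grushin modulus as $\Gamma_A$, and the same is true of the image families. Both $\Gamma_A$ and $\tf\Gamma_A$ avoid $\tY$, so \eqref{equ:geometric} holds for their Euclidean moduli. By (Q2), $\tf$ is $K$-quasiconformal on $D$.

\emph{Condition} (f). Off $Y$, the map $\varphi$ is a diffeomorphism acting separately on the two coordinates, so it preserves the ACL property. For $\Phi=h\circ\varphi$, where $h$ is $\tf$ or its complex conjugate, the chain rule gives
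$$(\partial_{x_1}\pm i|x_1|^\alpha\partial_{x_2})\Phi=|x_1|^\alpha\,(h_u\pm ih_v)\circ\varphi.$$
Thus (f) says that $h$ is ACL in $R$ and that $h_{\bar z}=(\mu\circ\varphi^{-1})h_z$ almost everywhere there. Both directions now follow from (Q1).
\end{proof}

\section{Geometric quasiconformality}\label{sec:gqc}

The following lemma is the heart of the proof. The only property of $\omega$ that it uses is local integrability.

\begin{lemm}\label{lemm:average}
Let $E,F\subset\C$ be disjoint continua, neither of them a point. Let $g\geq0$ be a Borel function in $L^2(\C)$ such that $\int_\gamma g\,ds\geq1$ for every $\gamma\in\Gamma(E,F)$ of finite $\omega$-length. Then
$$\Mod\Gamma(E,F)\leq\int_\C g^2\,dm.$$
\end{lemm}

\begin{proof}
For $0<4\epsilon<\min\{\diam E,\diam F,\dist(E,F)\}$, define
$$g_\epsilon(z)=\frac1{\pi\epsilon^2}\int_{B(0,\epsilon)}g(z+a)\,dm(a),\qquad
\delta_\epsilon=\sup_{p\in\C}\frac1\epsilon\int_{B(p,2\epsilon)}g\,dm.$$
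The Cauchy--Schwarz inequality gives $\|g_\epsilon\|_2\leq\|g\|_2$ and
$$\delta_\epsilon\leq2\sqrt\pi\,\sup_{p\in\C}\|g\|_{L^2(B(p,2\epsilon))}.$$
Hence $\delta_\epsilon\to0$ as $\epsilon\to0$, by absolute continuity of the integral of $g^2$.

Let $\gamma$ be any rectifiable curve from a point $p\in E$ to a point $q\in F$. In polar coordinates about $p$, the integral of $g$ over the circle of radius $r$ has mean at most $\delta_\epsilon$ for $r\in(\epsilon,2\epsilon)$. Also, almost every such circle has finite $\omega$-length. So one of these circles, say $S_p$, has finite $\omega$-length and satisfies $\int_{S_p}g\,ds\leq\delta_\epsilon$. It meets $E$, because $E$ is connected, contains $p$, and has diameter greater than $4\epsilon$. Choose $S_q$ about $q$ in the same way. The two circles bound disjoint closed disks.

For $|a|<\epsilon$, the translate $\gamma+a$ starts inside $S_p$ and ends inside $S_q$, so it meets both circles. For almost every such $a$ it has finite $\omega$-length, since
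$$\int_{B(0,\epsilon)}\int_{\gamma+a}\omega\,ds\,dm(a)=\int_\gamma\bigg(\int_{B(z,\epsilon)}\omega\,dm\bigg)ds(z)<\infty.$$
For these $a$, an arc of $S_p$, a subcurve of $\gamma+a$ and an arc of $S_q$ form a curve of finite $\omega$-length from $E$ to $F$. The hypothesis gives $\int_{\gamma+a}g\,ds\geq1-2\delta_\epsilon$. Averaging over $a$, we obtain
$$\int_\gamma g_\epsilon\,ds\geq1-2\delta_\epsilon.$$
Thus for small $\epsilon$ the function $g_\epsilon/(1-2\delta_\epsilon)$ is admissible for $\Gamma(E,F)$, and
$$\Mod\Gamma(E,F)\leq(1-2\delta_\epsilon)^{-2}\|g\|_2^2.$$
Let $\epsilon\to0$.
\end{proof}

This yields a new proof of \cite[Proposition 3.5]{GJR}.

\begin{prop}\label{prop:modulus}
For all disjoint continua $E,F\subset\C$,
$$\Mod_\alpha\Gamma(E,F)=\Mod\Gamma(E,F).$$
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma(E,F)$. If $g$ is admissible for $\Gamma$ in the Euclidean metric, then $\rho=g\omega^{-1}$ is admissible in the Grushin metric by Lemma \ref{lemm:length}(iii). Since $\rho$ vanishes on $\tY$, \eqref{equ:riemannian} gives $\int\rho^2\,d\mathcal{H}^2_\alpha=\int g^2\,dm$. Hence $\Mod_\alpha\Gamma\leq\Mod\Gamma$.

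If $E$ or $F$ is a point, then $\Mod\Gamma=0$ by \cite[7.9]{Vai71}, and we are done. Otherwise, let $\rho$ be admissible for $\Gamma$ in the Grushin metric, with $\int\rho^2\,d\mathcal{H}^2_\alpha<\infty$, and put $g=\rho\omega$. By Lemma \ref{lemm:length}(i), every $\gamma\in\Gamma$ of finite $\omega$-length satisfies
$$\int_\gamma g\,ds\geq\int_\gamma\rho\,ds_\alpha\geq1.$$
As $m(\tY)=0$, \eqref{equ:riemannian} gives $\int g^2\,dm\leq\int\rho^2\,d\mathcal{H}^2_\alpha$. Lemma \ref{lemm:average} now shows that $\Mod\Gamma\leq\int\rho^2\,d\mathcal{H}^2_\alpha$. Taking the infimum over $\rho$ gives $\Mod\Gamma\leq\Mod_\alpha\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduction}, it remains to prove (d) when $\tf$ is $K$-quasiconformal on $\C$. We have $\tf\Gamma(E,F)=\Gamma(\tf(E),\tf(F))$. By (Q2), the Euclidean moduli of $\Gamma(E,F)$ and its image satisfy \eqref{equ:geometric}. By Proposition \ref{prop:modulus}, these are also their Grushin moduli. The dependence of the data is recorded in the next remark.
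\end{proof}

\begin{rem}
The proofs above give the following bounds.
\begin{itemize}
\item[(1)] Conditions (d) and (e) with constant $K$, and condition (f) with $\|\mu\|_\infty\leq(K-1)/(K+1)$, are each equivalent to $K$-quasiconformality of $\tf$.
\item[(2)] If $\tf$ is $K$-quasiconformal, then (a) holds with $\eta=\eta_0\circ\eta_K\circ\eta_0^*$. Here $\eta_0^*(t)=1/\eta_0^{-1}(1/t)$ is a control function for $\varphi$.
\item[(3)] Condition (a) gives (b) and (c) with $H=\eta(1)$, and (c) with constant $H$ makes $\tf$ $H$-quasiconformal.
\end{itemize}
\end{rem}

\begin{thebibliography}{10}

\bibitem{Ack}
C.~Ackermann.
\newblock An approach to studying quasiconformal mappings on generalized {G}rushin planes.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 40(1):305--320, 2015.

\bibitem{Ahl}
L.~V. Ahlfors.
\newblock {\em Lectures on quasiconformal mappings}.
\newblock Second edition. American Mathematical Society, Providence, RI, 2006.

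\bibitem{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin.
\newblock {\em Elliptic partial differential equations and quasiconformal mappings in the plane}.
\newblock Princeton University Press, Princeton, NJ, 2009.

\bibitem{GJR}
C.~Gartland, D.~Jung, and M.~Romney.
\newblock Quasiconformal mappings on the {G}rushin plane.
\newblock {\em Math. Z.}, 287(3--4):915--928, 2017. arXiv:1604.02161.

\bibitem{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson.
\newblock Sobolev classes of {B}anach space-valued functions and quasiconformal mappings.
\newblock {\em J. Anal. Math.}, 85:87--139, 2001.

\bibitem{Mey}
W.~Meyerson.
\newblock The {G}rushin plane and quasiconformal {J}acobians.
\newblock arXiv:1112.0078, 2011.

\bibitem{Nta}
D.~Ntalampekos.
\newblock {CNED} sets: countably negligible for extremal distances.
\newblock arXiv:2303.13187, 2023.

\bibitem{Rom}
M.~Romney.
\newblock Conformal {G}rushin spaces.
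\newblock {\em Conform. Geom. Dyn.}, 20:97--115, 2016.

\bibitem{Vai62}
J.~V\"ais\"al\"a.
\newblock On the null-sets for extremal distances.
\newblock {\em Ann. Acad. Sci. Fenn. Ser. A I}, 322, 1962.

\bibitem{Vai71}
J.~V\"ais\"al\"a.
\newblock {\em Lectures on $n$-dimensional quasiconformal mappings}.
\newblock Lecture Notes in Mathematics, Vol. 229. Springer-Verlag, Berlin, 1971.

\end{thebibliography}

\end{document}
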